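\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{AppLemma}{Lemma}
\renewcommand{\theAppLemma}{\Alph{AppLemma}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
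\begin{document}
\title{Maximal connected subgroups of the classical algebraic groups over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the maximal smooth connected subgroups of the adjoint classical groups, of non-trialitarian type, over any field. Nothing is assumed about the characteristic, or about the rank, isotropy or reductivity of the subgroup. Six families are explicit. The seventh consists of absolutely irreducible subgroups and is read off from the lists of Dynkin, Seitz and Testerman. Over imperfect fields of characteristic $2$ we find new non-reductive families. They include unipotent maximal subgroups in type $D_{2^j}$, some of which cease to be maximal over the separable closure.
\end{abstract}

\section{Introduction}

Finding the maximal subgroups of the simple groups is one of the oldest problems of Lie theory. For the classical groups, the connected ones were determined by Dynkin \cite{Dy} over $\mathbb{C}$, and by Seitz \cite{Se} over algebraically closed fields of positive characteristic. Seitz's work is complemented by \cite{Te} and corrected in \cite{CT}. Aschbacher \cite{As} proved a reduction theorem over finite fields, Liebeck and Seitz \cite{LS} proved its analogue over algebraically closed fields, and the real case is treated in \cite{Ko,Ta}.

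Sercombe \cite{S} began a programme to solve the problem over every field. He dealt with the isotropic subgroups of maximal rank in the exceptional groups. Ganeshalingam, Sercombe and Voggesberger \cite{GSV} then dealt with those in the classical groups. Both papers work up to index-conjugacy, an equivalence relation which records Tits indices.

Subgroups of smaller rank bring a new difficulty. Over a perfect field, a maximal connected subgroup is parabolic or reductive \cite{BT}. Over an imperfect field this is false. The basic example is the unipotent group $R_{E/k}(\Gm)/\Gm\subset\PGL_p$, for $E/k$ purely inseparable of degree $p$; see \cite{Ti}, and \cite{BLU} for related irreducible subgroups. In \cite{BMRS} the maximal subgroups of pseudo-reductive groups are related to those of reductive groups, but we know of no published list of the latter over an imperfect field.

In this paper we give the classification for the adjoint classical groups over all fields. Most of the new phenomena occur in characteristic $2$.

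We fix the following notation. Let $k$ be a field of characteristic $p\geq 0$, with separable closure $K$ and algebraic closure $\kb$, and put $\Gamma=\mathrm{Gal}(K/k)=\Aut(\kb/k)$. A \emph{maximal connected} subgroup is one that is maximal among the smooth connected proper $k$-subgroups. Let $G$ be an adjoint absolutely simple $k$-group of classical type, not of type ${}^3D_4$ or ${}^6D_4$. Then $G_K=\Gt/Z$, where $\Gt$ acts on a $K$-space $V$ of dimension $n$ and $Z$ is the group of scalars. There are four cases.
\begin{itemize}[leftmargin=12mm,itemsep=0pt]
\item[(L)] $\Gt=\GL(V)$ and $n\geq2$.
\item[(S)] $\Gt=\GSp(V,B)$ and $n\geq4$.
\item[(O)] $\Gt=\GO(V,q)^\circ$ and $n\geq7$, where $q$ has non-degenerate polar form $B$.
\item[(O$'$)] $p=2$, $n\geq7$ is odd, and $\Gt=Z\times\SO(V,q)$. Here $(V,q)$ is defined over $k$, and the radical of $B$ is spanned by a $k$-rational vector $r$ with $q(r)=1$.
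\end{itemize}
Put $\Vb=V/Kr$ in case (O$'$) and $\Vb=V$ otherwise, and let $A=\End(\Vb)$. Outside case (L), let $\sigma$ be the involution of $A$ adjoint to $B$. The form $G$ determines an action of $\Gamma$ on $A$ and, outside case (L), on the subspaces of $V$ (see \S\ref{setup}). \emph{Stabiliser} and \emph{centraliser} mean the largest smooth connected subgroup with the property in question, unless we say otherwise. We need four kinds of structure.
\begin{itemize}[leftmargin=6mm]
\item A \emph{decomposition} is a direct sum $\Vb=V_1\oplus\dots\oplus V_d$ of $d\geq2$ non-zero subspaces whose projections are permuted by $\Gamma$. Outside case (L) it must be orthogonal or, in cases (S) and (O), a \emph{polarisation}: a sum of two totally singular subspaces. It is \emph{primitive} if $\Gamma$ preserves no non-trivial partition of the set of summands. Its stabiliser preserves each $V_i$.
\item An \emph{admissible field}, in cases (L), (S) and (O), is a $\Gamma$-stable subfield $E\subset A$ of degree $p$ over $K$. Outside case (L) we require $\sigma(E)=E$. If $p=2$ we also require, for all $x\in E$ and $v\in V$, that $B(v,xv)=0$ in cases (S) and (O), and that $q(xv)=x^2q(v)$ in case (O).
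\item A \emph{quasilinear subspace}, in case (O) with $p=2$, is a non-zero $\Gamma$-stable subspace $W\subseteq W^\perp$ with no non-zero singular vector. The similitudes of $q|_W$, together with $0$, form a field $F_W$. We call $W$ \emph{minimal} if it has no proper non-zero $\Gamma$-stable $F_W$-subspace.
\item A \emph{quadric field}, in case (O) with $p=2$, is a $\Gamma$-stable subfield $F\subset A$ of degree $n$ over $K$ that is spanned by similitudes of $q$. We shall see that the similitudes in $F$, together with $0$, are the zeros of a non-degenerate quadratic form $c_F$ defined over $k$.
\end{itemize}

Here is the main result.

\begin{Theorem}\label{main}
The maximal connected subgroups $H$ of $G$ are precisely the following.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item The maximal parabolic $k$-subgroups.
\item The stabilisers of primitive decompositions, provided that the centre of $H$ contains no non-trivial $k$-split torus and we are in none of these situations:
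\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item case \textup{(S)}, $p=2$, and the decomposition is a polarisation;
\item case \textup{(O)}, and all the $V_i$ are lines;
\item case \textup{(O)}, all the $V_i$ are planes, and $H$ also stabilises a polarisation.
\end{enumerate}
\item The centralisers of admissible fields, provided that $n\geq3p$ in case \textup{(O)} with $p$ odd.
\item The stabilisers of minimal quasilinear subspaces.
\item In case \textup{(O$'$)}, the stabilisers in $G=\SO(q)$ of $k$-rational vectors $v$ with $q(v)\notin k^2$.
\item The centralisers of quadric fields $F$ for which $c_F$ has Witt index $1$ over $k$.
\item The proper semisimple subgroups that are absolutely irreducible on $\Vb$, and for which no connected closed group strictly between $H(\kb)$ and $G(\kb)$ is $\Gamma$-stable.
\end{enumerate}
In \textup{(ii)--(vi)} the subgroup determines the defining structure (in \textup{(v)}, the plane $\langle v,r\rangle$). So two such subgroups are $G(k)$-conjugate if and only if their structures are.
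\end{Theorem}

The groups in (iii)--(vi) are described in Table \ref{tab}. In (vii) there are only finitely many intermediate groups. They are the ones determined in \cite{Dy,Se,Te,CT}, whose lists we do not reproduce. Such an $H$ is either absolutely simple or the stabiliser of a tensor decomposition whose factors are permuted primitively by $\Gamma$ (Lemma \ref{irred}).

For example, let $G=\PGL_1(A_0)$ for a central simple $k$-algebra $A_0$. By the Skolem--Noether theorem, the $G(k)$-classes in (ii) and (iii) correspond to the isomorphism classes of proper field extensions of $k$ that embed in $A_0$ and have no intermediate field. If $p\mid n$ and $[k:k^p]>p$, then $\PGL_n$ has infinitely many such subgroups even up to $G(K)$-conjugacy. So the finiteness found in \cite[Thm.\ 1.4]{GSV} is special to maximal rank.

We can now say exactly when the Borel--Tits dichotomy fails.

\begin{Corollary}\label{dichotomy}
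Let $k$ be imperfect and $G$ split. Then $G$ has a maximal connected subgroup that is neither parabolic nor reductive if and only if one of the following holds: case \textup{(L)} with $p\mid n$; case \textup{(S)} with $2p\mid n$; case \textup{(O)} with $p\mid n$ and $n\geq3p$; case \textup{(O)} or \textup{(O$'$)} with $p=2$. Otherwise no non-trialitarian form of $G$ has such a subgroup.
\end{Corollary}

Over an imperfect field the answer depends on the isogeny type. Write $\cD$ for the derived group.

\begin{Corollary}\label{isogeny}
Let $\pi:G'\to G$ be a central isogeny of absolutely simple groups. Every maximal connected subgroup of $G'$ is the largest smooth connected subgroup $H'$ of $\pi^{-1}(H)$, for some $H$ in Theorem \ref{main}.

Every such $H'$ is maximal, with $\pi(H')=H$, if $k$ is perfect, if $\ker\pi$ is \'etale, or if $G$ has type $B$ or $C$. In type $A$ with $\ker\pi$ not \'etale the same holds except in family \textup{(iii)}. There $\pi(H')=\cD H$, and $H'$ is maximal if and only if $n\geq3p$, or $n=2p$ and $\cD H$ lies in no $k$-subgroup of type $C_p$.
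\end{Corollary}

Our last result concerns the maximal subgroups that are furthest from being reductive.

\begin{Theorem}\label{unipotent}
If $G$ has a unipotent maximal connected subgroup, then $G$ has type $A_{p-1}$, or $p=2$ and $G$ has type $D_m$ with $m\geq4$ a power of $2$. Conversely, let $p=2$ and let $m\geq4$ be a power of $2$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item If $[k:k^2]\geq m$, then the split adjoint group of type $D_m$ has a unipotent maximal connected subgroup of dimension $(m-1)(m+2)/2$.
\item Over a suitable $k$ there is a non-degenerate quadratic form $q$ of dimension $2m$ such that $\mathrm{PGO}(q)^\circ$ has a commutative unipotent maximal connected subgroup $H$ of dimension $2m-2$. The group $H(k)$ is simply transitive on the $k$-points of the quadric $q=0$, and $H_K$ is not maximal.
\end{enumerate}
\end{Theorem}

We do not treat trialitarian or exceptional groups. For non-adjoint groups of type $D$ over imperfect fields of characteristic $2$ we prove only the first assertion of Corollary \ref{isogeny}. The idea of reducing to stabilisers of linear structures is that of \cite{As,LS}. The groups in (iv) and (v) are built from orthogonal groups of defective quadratic forms, as studied in \cite{CP}. Subspace stabilisers for the Klein quadric over imperfect fields appear in \cite{GS}.

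\section{Preliminaries}

\subsection{Stable subgroups}\label{setup}

We use the description of the forms of the classical groups in \cite[\S26]{KMRT}. The group $\Gamma$ acts on $A$ by semilinear automorphisms or, for outer forms in case (L), by semilinear automorphisms and anti-automorphisms. The action on $G(K)$ is induced by $g\mapsto\gamma(g)$ and $g\mapsto\gamma(g)^{-1}$ respectively. Outside case (L), each $\gamma$ is induced by a semilinear similitude of $V$, unique up to a scalar. Elements fixed by $\Gamma$ are called \emph{rational}. Every $\Gamma$-stable subspace of $A$ is spanned by rational elements.

The $K$-points of a smooth $K$-group are dense. So the smooth connected $k$-subgroups of $G$ correspond to the smooth connected $K$-subgroups $H$ of $\Gt$ that contain $Z$ and have $\Gamma$-stable image in $G(K)$. We call these \emph{stable} subgroups, and work with them from now on. Let $\cR\subseteq A$ be the span of $H(K)$ and $\cC$ its commutant. Both are $\Gamma$-stable. Outside case (L) they are also $\sigma$-stable, since $\sigma(h)=\mu(h)h^{-1}$, where $\mu$ is the multiplier.

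We often use that every finite extension of $K$ is purely inseparable and separably closed.

\subsection{Quasilinear forms}

Let $p=2$. A quadratic form is \emph{quasilinear} if it is additive. Its zeros then form a subspace, its \emph{kernel}. The following lemma is well known; compare \cite[\S2]{GS}.

\begin{Lemma}\label{quasi}
Let $f$ be a quasilinear form with zero kernel on a non-zero $K$-space $U$. The endomorphisms $x$ with $f\circ x=\mu_xf$ for some $\mu_x\in K$ form a field, and $x^2=\mu_x$.
\end{Lemma}
\begin{proof}
The map $f:U\to K$ is additive and injective. So these endomorphisms form a finite-dimensional algebra, and $x\mapsto\mu_x$ is an injective ring homomorphism to $K$. Finally $f(x^2u)=\mu_x^2f(u)=f(\mu_xu)$.
\end{proof}

\subsection{Root subgroups}

A \emph{transvection group} is a group $\{1+t\phi\}$ with $\phi$ of rank $1$ and $\phi^2=0$. In case (O) we identify $\Lie\SO(V)$ with $\Lambda^2V$, by letting $u\wedge u'$ act as $v\mapsto B(u',v)u-B(u,v)u'$. A totally singular plane $\Pi=\langle u,u'\rangle$ gives a long root subgroup $U_\Pi=\{1+t\,u\wedge u'\}$. It consists of all the isometries $g$ with $(g-1)V\subseteq\Pi$.

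Results like the next one go back to McLaughlin \cite{Mc} and Kantor \cite{Ka}. We give a short proof of the version we need.

\begin{Lemma}\label{root}
Over $\kb$, let $X\subseteq\GL(V)$ be a connected closed irreducible subgroup.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item If $X$ contains a transvection group, then $\cD X$ is $\SL(V)$ or a symplectic group $\Sp(V)$.
\item In case \textup{(O)} with $n\geq8$, suppose that $X\subseteq\Gt$ contains $U_\Pi$ and $U_{\Pi'}$, where $\Pi\cap\Pi'$ is a line. Then $\cD X=\SO(V)$, or $n=8$ and $\cD X=\Spin_7$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $e=1$ in (a) and $e=2$ in (b). The group $X$ is reductive. The subgroups of the given kind that lie in $X$ form a non-empty projective $X$-variety. So one of them is normalised by a maximal torus of $X$. It is then a root subgroup $U_\beta$ of $X$, and we may take $\beta$ dominant. Its conjugate $U_{-\beta}$ is of the same kind. Two subgroups of this kind generate either a unipotent group or an $\SL_2$ for which $V$ is the sum of $e$ natural modules and a trivial module. Hence $\beta^\vee$ has weights $1$ and $-1$ with multiplicity $e$, and all its other weights are $0$.

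Let $X_1$ be the simple factor containing $U_\beta$. Write $V=V_1\otimes V_2$, where $X_1$ is irreducible on $V_1$, with highest weight $\lambda$, and trivial on $V_2$. Then $\langle\lambda,\beta^\vee\rangle=1$, so $\lambda$ is a fundamental weight. Let $N$ be the number of Weyl conjugates of $\lambda$ that pair to $1$ with $\beta^\vee$. Then $N\dim V_2\leq e$. When $\beta$ is the highest root the possibilities, up to diagram automorphisms, are as follows.
\[
\begin{array}{c|cccccccc}
X_1,\lambda&A_l,\omega_i&B_l\text{ or }D_l,\omega_1&B_l,\omega_l&C_l,\omega_i&D_l,\omega_l&G_2,\omega_1&F_4,E_6&E_7\\ \hline
N&\binom{l-1}{i-1}&2&2^{l-2}&2^{i-1}\binom{l-1}{i-1}&2^{l-3}&2&6&12
\end{array}
\]
When $\beta$ is the highest short root, $\lambda$ is minuscule. Then we have $(B_l,\omega_l)$ with $N=2^{l-1}$, or $(C_l,\omega_1)$ with $N=2$. Part (a) follows.

In (b), suppose that $\dim V_2=2$. A unipotent element $g_1\otimes g_2$ with $g_2\neq1$ has fixed space of codimension at least $n/2\geq4$. So $U_\Pi$ and $U_{\Pi'}$ act trivially on $V_2$, and both planes have the form $L\otimes V_2$ with $L$ a line. Two such planes cannot meet in a line. Therefore $\dim V_2=1$. Now $X_1$ preserves $q$, whereas $\SL(V)$ and $\Sp(V)$ do not. As $N\leq2$ and $n\geq8$, only the stated groups remain.
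\end{proof}

The next lemma disposes of the exception in (b).

\begin{Lemma}\label{spin}
In case \textup{(O)} with $p=2$ and $n=8$, let $M\subseteq X$ be stable subgroups, where $\cD X$ is an irreducible $\Spin_7$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item $M/Z$ is not a non-reductive group of dimension $16$ and rank $2$.
\item If $M/Z$ is unipotent, then $M$ lies in a proper stable parabolic subgroup or centralises an admissible field.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Over $\kb$, a non-reductive connected subgroup of $X/Z$ lies in a proper parabolic subgroup \cite{BT}. These have rank $3$ and dimension at most $16$.

(b) We have $X/Z=\SO(V',q')$ for a $7$-dimensional form defined over $k$, with a rational radical vector $r'$ such that $q'(r')=1$. Over $K$, the algebra $A$ is the even Clifford algebra of $q'$, and $X$ is its even Clifford group. The unipotent group $M/Z$ fixes a non-zero rational vector of $V'/Kr'$. Let $P$ be the preimage of the line through this vector. Since $M/Z$ preserves $q'$, it fixes the plane $P$ pointwise.

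If $P$ contains a singular line, then this line is unique and hence $\Gamma$-stable. So $M/Z$ lies in a proper parabolic $k$-subgroup of $X/Z$, and therefore in one of $G$.

Otherwise $E=Pr'\subset A$ is a field of degree $2$, and it commutes with $M$. Its non-zero elements are the elements of $X(K)$ above the reflections in the vectors of $P$. So $E$ is $\Gamma$-stable and each $x\in E^\times$ is a similitude of $q$. Hence $\sigma$ preserves $E$, and so fixes it pointwise. Thus $q(xv)=x^2q(v)$, and polarising in $x$ gives $B(v,xv)=0$.
\end{proof}

\section{Proofs}

We first prove a reduction theorem, and then deal with families (ii) and (vii). The calculations for families (iii)--(vi) are in the Appendix.

Call a proper stable subgroup a \emph{candidate} if it is parabolic, or absolutely irreducible on $\Vb$, or is attached to one of the following: a primitive decomposition, an admissible field, a minimal quasilinear subspace, a vector as in (v), or a quadric field. The further conditions in Theorem \ref{main} are not imposed.

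\begin{Proposition}\label{reduction}
Every proper stable subgroup $H$ lies in a candidate.
\end{Proposition}
\begin{proof}
We may assume that $H\neq Z$, because $G$ has a maximal $k$-torus. Any decomposition can be coarsened to a primitive one. If a quasilinear subspace $W$ has a proper non-zero $\Gamma$-stable $F_W$-subspace, then the stabiliser of $W$ preserves that subspace too. So we need not check primitivity or minimality.

\emph{Step 1: case} (L). Suppose that $H$ normalises a non-zero $\Gamma$-stable subspace $I\subset A$ with $I^2=0$. Then $H$ lies in the parabolic subgroup $\{g: gIA=IA,\ AIg=AI\}$, which is proper and stable. We may therefore assume that $\cR$ is semisimple, and that $K[x]$ is reduced for every rational $x\in\cC$. If $\cC=K$, then $\cR=A$ and $H$ is absolutely irreducible. Otherwise choose a rational $x\in\cC\setminus K$. Either the primitive idempotents of $K[x]$ give a decomposition, or $K[x]$ is a field and some power of $x$ generates an admissible field.

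From now on we are outside case (L). In case (O$'$) write $H=Z\times H_1$ with $H_1\subseteq\SO(V)$.

\emph{Step 2: invariant subspaces.} Suppose that $\Vb$ has a proper non-zero $\Gamma$-stable submodule $U$. If $U\cap U^\perp=0$, then $H$ stabilises a decomposition. Otherwise let $W$ be the preimage of $U\cap U^\perp$ in $V$. In case (S), or if $p\neq2$, the stabiliser of $W$ is parabolic. In the other cases $q|_W$ is quasilinear. If its kernel is non-zero, then $H$ lies in the parabolic subgroup stabilising this kernel. If its kernel is zero, then in case (O) the subspace $W$ is quasilinear. In case (O$'$), $H_1$ fixes $W$ pointwise, and any rational $v\in W\setminus Kr$ is as in (v).

So we may assume that there is no such $U$, and that $H$ stabilises no orthogonal decomposition. The socle of $\Vb$ is $\Gamma$-stable, so $\cR$ is semisimple. As before, we may assume that $\cC\neq K$.

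\emph{Step 3: the commutant.} Choose a rational $y\in\cC\setminus K$. Put $x=y+\sigma(y)$ if this is not a scalar, and $x=y$ otherwise. Then $K[x]\neq K$ is stable under $\Gamma$ and $\sigma$. It is reduced, since the image of its nilradical is a proper $\Gamma$-stable submodule. Its primitive idempotents form a single $\sigma$-orbit, since otherwise the orbit sums give an orthogonal decomposition. This leaves two possibilities.
\begin{itemize}[leftmargin=10mm,itemsep=0pt]
\item[($\alpha$)] $\Vb=W\oplus W'$ for two totally isotropic submodules, whose projections are permuted by $\Gamma$.
\item[($\beta$)] $K[x]$ is a field. After replacing $x$ by a power, $E=K(x)$ has degree $p$. The involution $\sigma$ fixes $E$ pointwise.
\end{itemize}
If $p\neq2$ we have a polarisation or an admissible field. So let $p=2$.

\emph{Step 4: cases} (S) \emph{and} (O). In ($\alpha$) we are finished in case (S), and in case (O) we consider the forms $q|_W$ and $q|_{W'}$. In ($\beta$) we consider $B(v,xv)$ and, in case (O), also $q(xv)+x^2q(v)$. Each of these forms $f$ is quasilinear and satisfies $f(hv)=\mu(h)f(v)$ for $h\in H(K)$. Its kernel, or in ($\alpha$) the sum of the two kernels, is a $\Gamma$-stable submodule and so equals $V$ or $0$. If it is always $V$, we have a polarisation or an admissible field.

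Otherwise Lemma \ref{quasi} shows that $H(K)$ is commutative and that $h^2=\mu(h)$ for all $h\in H(K)$. Then $\cR$ is commutative and semisimple, and all its squares lie in $K$. So $\cR$ is a field $F\neq K$, fixed pointwise by $\sigma$. In particular $k$ is imperfect, and hence infinite. Choose a non-zero $K$-linear map $\ell:F\to K$ and write $B=\ell\circ b$, where $b$ is a symmetric $F$-bilinear form. Let $s=\dim_FV$.

Suppose that $b$ is alternating. Then $B(zv,z'v)=0$ for $z,z'\in F$. So in case (O) the identity $q(zv)=z^2q(v)$ extends by linearity from $z\in H(K)$ to all $z\in F$. Any rational element of $F\setminus K$ then generates an admissible field.

Suppose that $b$ is not alternating and $s\geq2$. Then $b$ has an orthogonal basis, so some $\sigma$-symmetric element of $\cC=\End_F(V)$ has $s$ distinct eigenvalues. This is an open condition and $k$ is infinite, so there is a rational such element $y$. The primitive idempotents of $F[y]\cong F^s$ give an orthogonal decomposition, contrary to assumption.

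Finally let $s=1$. In case (O), $F$ is a quadric field. In case (S), identify $V$ with $F$ and rescale $\ell$ so that $b(v,v')=vv'$. Then $B(v,zv)=v^2\ell(z)$. So the $z\in F$ with $B(v,zv)=0$ for all $v$ form a $\Gamma$-stable subspace of dimension $n-1\geq3$. A rational non-scalar element of this subspace generates an admissible field.

\emph{Step 5: case} (O$'$). The fixed space of $H_1$ on $\Vb$ is proper and $\Gamma$-stable, so it is zero. As $\Vb$ is semisimple, it has no trivial $H_1$-composition factor. We shall find a $\Gamma$-stable submodule $V'$ complementary to $Kr$. This suffices, because $H$ then lies in $Z\times\SO(V')$, which is absolutely irreducible on $\Vb$.

In ($\alpha$), let $\widetilde W\subset V$ be the preimage of $W$, and let $W_0$ be the kernel of $q$ on $\widetilde W$. The group $H_1$ acts trivially on $\widetilde W/W_0$, so $\widetilde W=W_0\oplus Kr$. Define $W_0'$ in the same way and take $V'=W_0\oplus W_0'$.

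In ($\beta$), put $a=x^2\in k\setminus K^2$. A complement to $Kr$ gives a quadratic form $Q$ on $\Vb$, and the complements correspond bijectively to the forms $Q+\lambda^2$ with $\lambda\in\Vb^*$. The form $\psi(v)=Q(xv)+aQ(v)$ is quasilinear. It is $H_1(K)$-invariant modulo $K^2+aK^2$. So $H_1$ acts trivially on the quotient of $\Vb$ by the subspace $\psi^{-1}(K^2+aK^2)$, and this quotient is zero. Therefore $\psi=\xi^2+a\eta^2$ for unique $\xi,\eta\in\Vb^*$. From $\psi(xv)=a\psi(v)$ we get $\eta(xv)=\xi(v)$.

Replacing $Q$ by $Q+\lambda^2$ adds $\lambda(xv)^2+a\lambda(v)^2$ to $\psi(v)$. So the new $\psi$ vanishes if and only if $\lambda=\eta$. There is thus a unique complement for which $Q(xv)=aQ(v)$. By uniqueness it is stable under $H_1(K)$ and $\Gamma$.
\end{proof}

It follows that every maximal stable subgroup is a candidate, and that a candidate is maximal if and only if it is properly contained in no other candidate.

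\begin{Lemma}\label{decomp}
The stabiliser $M$ of a primitive decomposition is maximal if and only if the conditions of Theorem \ref{main}\textup{(ii)} hold.
\end{Lemma}
\begin{proof}
The group $M$ is reductive, and the conditions are necessary. Indeed, a central split torus of $M/Z$ puts $M$ properly inside a proper parabolic subgroup. In (a), $M$ lies properly in the similitude group of the form $v_1+v_2\mapsto B(v_1,v_2)$. In (b), $M=Z$. In (c), $M$ is a torus, properly contained in the stabiliser of the polarisation.

Now assume the conditions. If $d\geq3$ then $\Gamma$ is transitive on the summands, so they have equal dimension.

Suppose first that $M$ is not of maximal rank. Then we are in case (O), $p\neq2$, and every $V_i$ has odd dimension. The quotient $\Lie\Gt/\Lie M$ is the direct sum of the modules $V_i\otimes V_j$ with $i<j$. These are simple and pairwise non-isomorphic. So the Lie algebra of a stable overgroup selects a $\Gamma$-stable set of pairs $\{i,j\}$. This set defines an equivalence relation, because $[V_i\otimes V_j,V_j\otimes V_l]=V_i\otimes V_l$ for distinct $i,j,l$. By primitivity the overgroup has the dimension of $M$ or of $\Gt$.

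Suppose next that $M$ contains a stable maximal torus $T$ of $\Gt$, and let $X\supseteq M$ be a candidate. The weights of $T$ on $\Vb$ are distinct, so $T$ centralises no proper field extension of $K$ in $A$. In case (O) with $p=2$, every $T$-submodule is spanned by singular vectors. In case (O$'$), $T\cap\SO(V)$ fixes no non-zero vector of $\Vb$. So $X$ is not of type (iii)--(vi).

If $X$ is parabolic, it is defined by a non-trivial $k$-cocharacter of $T/Z$. The roots of $M$ are closed under negation, so they all vanish on this cocharacter. This contradicts the condition on the centre.

If $X$ is absolutely irreducible, then the list of subsystem subgroups \cite[\S13.2]{MT} shows that $p=2$ and $X$ has type $D_m$ in $B_m$ or $C_m$. By (a) the decomposition is orthogonal. So $M$ induces a transvection group on $\Vb$, whereas $X$ does not.

Hence $X$ stabilises a primitive decomposition. Each $V_i$ is a simple $M$-module, except that in case (O) a plane splits into two singular lines. The simple summands are pairwise non-isomorphic. So the decomposition of $X$ either coarsens that of $M$, or is a polarisation while all the $V_i$ are planes. Primitivity and (c) give $X=M$.
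\end{proof}

The issue in family (vii) is that a $\Gamma$-stable subgroup of $G(\kb)$ need not be defined over an imperfect field $k$.

\begin{Lemma}\label{irred}
Let $H$ be a proper stable subgroup that is absolutely irreducible on $\Vb$. Then $H/Z$ is semisimple, and $H_\kb$ has finitely many connected closed overgroups in $\Gt_\kb$. The group $H$ is maximal if and only if none of the intermediate ones is $\Gamma$-stable. If $H$ is maximal and $H/Z$ is not absolutely simple, then $H$ is the stabiliser of a tensor decomposition of $\Vb$ whose factors are permuted primitively by $\Gamma$.
\end{Lemma}
\begin{proof}
The group $(H/Z)_\kb$ lies in no proper parabolic subgroup. By a theorem of Liebeck and Testerman \cite{LT}, a connected subgroup of a semisimple group with this property is semisimple and has finitely many closed overgroups; see also \cite[Prop.\ 9.2]{GG}.

Suppose first that we are in case (O$'$) and $V=V'\oplus Kr$ as an $H$-module. Then $V'$ is unique, so $Z\times\SO(V')$ is a stable overgroup of $H$. This overgroup is maximal over $\kb$, and the criterion follows.

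In all other cases we show that every connected overgroup is defined over $K$. The criterion then follows by Galois descent. Let $K_0\subseteq K$ be the algebraic closure of the prime field. The simply connected cover of $\cD H$ is split, so it is defined over $K_0$, as are its Weyl modules. The module $V$ is generated by a highest weight vector of some weight $\lambda\neq0$, and so is a quotient of the Weyl module $\Delta(\lambda)$ \cite[II.2.13]{J}.

The invariant bilinear forms on $\Delta(\lambda)$ form a space of dimension at most $1$. An invariant quadratic form is determined by its polar form, since $\Delta(\lambda)$ has no trivial quotient. So the pull-back of $B$ or $q$ is a scalar multiple of a form defined over $K_0$. The kernel of $\Delta(\lambda)\to V$ is the radical of this form, where for $q$ we mean the singular vectors in the radical of the polar form. In case (L) the kernel is the maximal submodule. In each case it is defined over $K_0$.

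Thus $V$, $\Gt$ and $H$ come by base change from $K_0$. The group $\Aut(\kb/K_0)$ permutes the finitely many overgroups. So each has a field of definition that is algebraic over $K_0$, and hence equal to $K_0$.

For the last assertion, $\Vb$ is a tensor product over the simple factors of $\cD H$, and $\Gamma$ permutes the subalgebras of $A$ that these factors span. Group the factors according to a coarsest $\Gamma$-invariant partition with at least two blocks. The stabiliser of the resulting tensor decomposition is a proper stable subgroup containing $H$.
\end{proof}

\underline{Proof of Theorem \ref{main}.}

By Proposition \ref{reduction} we only have to decide which candidates are maximal. Every smooth overgroup of a parabolic subgroup is parabolic, which gives (i). Lemmas \ref{decomp} and \ref{irred} give (ii) and (vii). Lemmas \ref{A}--\ref{D} of the Appendix give (iii)--(vi).

It remains to recover the structures. In (ii) we take the simple summands of $\Vb$, pairing dual lines in case (O). In (iii) and (vi) the field is the commutant. In (iv) and (v) we take the unique minimal non-zero $\Gamma$-stable submodule of $\Vb$. \qed

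\underline{Proof of Corollary \ref{dichotomy}.}

The subgroups in question are those in (iii)--(vi), apart from (iv) with $\dim W=1$. An admissible field has degree $p$, so $p\mid n$. In case (S) it gives a non-degenerate alternating form of dimension $n/p$ (Appendix A), so $2p\mid n$. This proves necessity for every form.

For the converse choose $a\in k\setminus k^p$, put $x=a^{1/p}$ and $E_0=k(x)$, and let $\ell:E_0\to k$ be the coefficient of $x^{p-1}$. In case (L) embed $E_0$ in a matrix algebra. In case (S), and in case (O) with $p$ odd, compose a split form on $E_0^{n/p}$ with $\ell$. The result is split: a hyperbolic plane gives a hyperbolic space, and for $p$ odd the form $\ell(v^2)$ vanishes on $\langle1,x,\dots,x^{(p-3)/2}\rangle$. So $E_0\otimes K$ is admissible for the split group.

For $p=2$ let $(e_i,f_i)$ be orthogonal hyperbolic pairs. In case (O) take $W=\langle e_1+f_1,e_2+af_2\rangle$, which is minimal because $[F_W:K]=2$. In case (O$'$) take $v=e_1+af_1$. \qed

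\underline{Proof of Corollary \ref{isogeny}.}

The map $\pi$ embeds the poset of smooth connected subgroups of $G'$ in that of $G$. This gives the first assertion. Say that a subgroup \emph{lifts} if it lies in the image. All subgroups lift if $k$ is perfect or $\ker\pi$ is \'etale. Tori and parabolic subgroups always lift. So do derived groups, since the commutator map of $G'$ factors through $G\times G$. Hence reductive groups lift. In types $B$ and $C$ the other maximal subgroups are equal to their derived groups (Appendices A and C), so they lift too.

In type $A$, let $H$ be as in (iii), with preimage $R_{E/K}(\GL_s)$, and suppose that $\ker\pi$ is not \'etale. An element $g\in\GL_s(E)$ can come from $G'(K)$ only if $\det g\in K^p$. Since $\det g=(\det_Eg)^p$, this forces $\det_Eg\in K$. Comparing dimensions, $\pi(H')$ is the image $\cD H$ of $R_{E/K}(\SL_s)$.

This is trivial if $s=1$. If $s\geq2$, it spans $\End_E(V)$ and contains a transvection group over $\kb$. By Lemma \ref{root}(a), the only candidates containing it are $H$ and possibly symplectic groups. The latter lift, and they can occur only if $s=2$, since $V$ is not self-dual for $\SL_s$ when $s\geq3$. \qed

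\underline{Proof of Theorem \ref{unipotent}.}

By Table \ref{tab}, the unipotent groups in Theorem \ref{main} are (iii) in case (L) with $n=p$, (iv) with $\dim W=n/2$, and (vi). In the last two cases $n$ is a power of $2$, by Appendices B and D. This proves the first assertion.

(a) Let $a_1,\dots,a_m$ be a $k^2$-basis of a subfield of $k$ of degree $m$ over $k^2$. In the hyperbolic space of dimension $2m$, take $W=\langle e_i+a_if_i:1\leq i\leq m\rangle$. This is quasilinear and $[F_W:K]=m$, so it is minimal. Its stabiliser has dimension $\binom m2+m-1$.

(b) Write $2m=2^j$. Put $k_0=\mathbb{F}_2(a_1,\dots,a_j)$, $k=k_0(t)$ and $F_0=k(x_1,\dots,x_j)$, where the $a_i$ and $t$ are indeterminates and $x_i^2=a_i$. For $I\subseteq J=\{1,\dots,j\}$ put
\[
x_I=\prod_{i\in I}x_i,\qquad a_I=x_I^2,\qquad b_I=\sum_{i\in I}a_i^2.
\]
The differentials $dx_I$ ($I\neq\varnothing$) and $dx_i/x_i$ are $k$-linearly independent in $\Omega_{F_0/k}$. Choose a $k$-linear map $\phi:\Omega_{F_0/k}\to k$ with
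\[
\phi(dx_J)=1,\qquad\phi(dx_I)=0\quad(I\neq J),\qquad\phi(dx_i/x_i)=a_i^2/t.
\]
Define a quadratic form on the $k$-space $F_0$ by $q(x)=\phi(x\,dx)$. Its polar form is $\phi(d(xy))$, which is non-degenerate. The Leibniz rule gives
\[
q(xv)=x^2q(v)+q(x)v^2.
\]
So the non-zero zeros of $q$ act on $F_0$ as similitudes. They span $F_0$, because $q$ is non-degenerate and $q(1)=0$. Hence $F=F_0\otimes K$ is a quadric field, and $c_F=q$. In coordinates,
\[
q\Big(\sum_I\lambda_Ix_I\Big)=t^{-1}\sum_Ia_Ib_I\lambda_I^2+\sum_{\{I,J\setminus I\}}\lambda_I\lambda_{J\setminus I}.
\]
The plane $\langle1,x_J\rangle$ is hyperbolic. Suppose its orthogonal complement contains a non-zero singular vector. We may take the coordinates $\lambda_I$ in $k_0[t]$ and not all divisible by $t$. Multiplying by $t$ and setting $t=0$ gives $\sum_{I\neq\varnothing,J}a_Ib_I\lambda_I(0)^2=0$. This is impossible, since these $b_I$ are non-zero squares and the $a_I$ are linearly independent over $k_0^2$.

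So $c_F$ has Witt index $1$, and the centraliser $H$ of $F$ is maximal. The group $H(k)$ is the set of $k$-points of the quadric, acting on itself by multiplication. Over $K$ the Witt index is $m>1$, so $H_K$ is not maximal, by Lemma \ref{D}. \qed

\section*{Appendix}

Here we determine the structure of the groups in families (iii)--(vi) and decide their maximality. The structure is summarised in Table \ref{tab}.

\subsection*{Appendix A. Admissible fields}

\begin{AppLemma}\label{A}
The centraliser $M$ of an admissible field $E$ is maximal, unless we are in case \textup{(O)} with $p$ odd and $n\leq2p$.
\end{AppLemma}
\begin{proof}
Write $E=K(x)$ and $s=n/p$, and fix a non-zero $K$-linear map $\ell:E\to K$. Outside case (L) we have $B=\ell\circ b$ for a unique non-degenerate $E$-bilinear form $b$. It is alternating in case (S), and also when $p=2$, by admissibility.

In case (O) we have $q=\ell\circ Q$ for some $E$-quadratic form $Q$ with polar form $b$. This is clear for $p$ odd. For $p=2$, choose an $E$-basis $(v_i)$ and choose the values $Q(v_i)$ so that $\ell(Q(v_i))=q(v_i)$. Then $\ell\circ Q+q$ is quasilinear and vanishes on all $v_i$ and $xv_i$.

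So $M$ contains $R_{E/K}(Y)$, where $Y$ is $\GL_s$, $\Sp(b)$ or $\SO(Q)$ respectively.

Over $\kb$, let $\alpha$ be the eigenvalue of $x$, and put $\epsilon=x-\alpha$ and $U=\epsilon^{p-1}V_\kb$. The space $V_\kb$ is free of rank $s$ over $\kb[\epsilon]/(\epsilon^p)$, so $\dim U=s$. Outside case (L), $U$ is totally singular and $U^\perp=\epsilon V_\kb$. In case (O) with $p=2$ this uses $q(\epsilon v)=q(xv)+x^2q(v)+\alpha B(v,xv)=0$.

We claim that the scheme-theoretic centraliser of $E$ is smooth. In case (L) it is $R_{E/K}(\GL_s)$. In case (S), and in case (O) with $p$ odd, it is the group of similitudes of $b$ with multiplier in $\Gm$. This is smooth because the multiplier map is smooth, and comparing dimensions gives $M=Z\cdot R_{E/K}(Y)$. In particular $M/Z$ equals its derived group in case (S).

In case (O) with $p=2$, the centraliser of $\epsilon$ lies in the parabolic stabiliser $\Lambda^2U\rtimes(\GL(U)\times\Gm)$ of $U$. As $\epsilon$ is a non-degenerate element of $\Lambda^2U$, the centraliser is $\Lambda^2U\rtimes\GSp(U)$. This proves the claim.

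In the excluded case, $s=1$ gives $M=Z$. If $s=2$, then $M$ is commutative and lies properly in the stabiliser of the polarisation formed by the two singular $E$-lines. In all other cases the $E$-space $\Lie Y$ generates $\End_E(V)$ as a $K$-algebra, so $M$ spans $\End_E(V)$. Thus $M$ is irreducible over $K$ with commutant $E$. A candidate $X\supsetneq M$ must therefore be absolutely irreducible.

Every endomorphism that kills $\epsilon V_\kb$ and has image in $U$ commutes with $\epsilon$. By smoothness, $M_\kb$ contains a transvection group in cases (L) and (S). In case (O) it contains $U_\Pi$ for every plane $\Pi\subset U$, and $\dim U\geq3$. Lemma \ref{root} now leaves two possibilities for $X$.

The first is that $n=8$, $p=2$ and $\cD X=\Spin_7$. Then $M/Z$ is non-reductive of dimension $16$ and rank $2$, contrary to Lemma \ref{spin}(a).

The second is that $X=\GSp(V)$ in case (L), with $n>2$. Then the set of eigenvalues of each $g\in\GL_s(E)$ is invariant under $z\mapsto\mu/z$ for some $\mu\in K^\times$. Take $g=\mathrm{diag}(x,1,\dots,1)$. If $s=1$, we get $\alpha^2\in K$, so $n=p=2$. If $s\geq2$, then $\mu$ is an eigenvalue lying in $K$, so $\mu=1$ and $\alpha^2=1$. Both are contradictions.
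\end{proof}

\subsection*{Appendix B. Quasilinear subspaces}

\begin{AppLemma}\label{B}
The stabiliser $M$ of a minimal quasilinear subspace $W$ is maximal, and $w=\dim W$ is a power of $2$.
\end{AppLemma}
\begin{proof}
Let $A_0$ and $F_0$ be the algebras of rational elements of $A$ and $F_W$. The algebra $\End_{F_W}(W)$ descends to a central simple $F_0$-algebra. It is Brauer equivalent to $A_0\otimes F_0$, so its exponent is at most $2$. By minimality it is a division algebra. So $w/[F_W:K]$ is a power of $2$, and hence so is $w$.

Consider the scheme-theoretic pointwise stabiliser of $W$ in $\SO(V)$. Its Lie algebra is $\Lambda^2W^\perp$, of dimension $\binom{n-w}2$. The isometric embeddings $W\to V$ form a smooth variety of dimension $wn-\binom{w+1}2$. So the stabiliser has dimension at least $\binom n2-wn+\binom{w+1}2=\binom{n-w}2$, and it is smooth. Let $N$ be its identity component.

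Over $\kb$, the singular vectors of $W$ form a hyperplane. So $N_\kb$ is the pointwise stabiliser in $\SO_{n-1}$ of a totally singular $(w-1)$-space. Its reductive quotient has type $B_{n/2-w}$, and it is non-reductive if $w\geq2$.

Every element of $K^\times$ is a multiplier of $q$. By Witt's extension theorem \cite[Thm.\ 8.3]{EKM}, each element of $F_W^\times$ therefore extends to a similitude of $V$. So $M$ induces $R_{F_W/K}(\Gm)$ on $W$, and $\dim M=\dim N+[F_W:K]$.

We claim that a submodule $U\not\subseteq W$ contains $W^\perp$. Take $v\in U\setminus W$, and let $L$ be the hyperplane $W^\perp\cap v^\perp$ of $W^\perp$. Then $(\Lie N)v=L$. So $L\subseteq U$, and the orbit $Nv\subseteq v+W^\perp$ has dimension at least $\dim L$. If $W^\perp\not\subseteq U$, this orbit is dense in $v+L$. Then $q$ is constant on $v+L$, and so $L$ is totally singular. Hence $L\cap W=0$, which gives $w=1$ and $\dim L=n-2>n/2$. This is impossible, and the claim follows.

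So $V$ is indecomposable. By minimality, its only proper non-zero $\Gamma$-stable submodules are $W$ and $W^\perp$. Moreover an element $x$ of the commutant preserves the image $\langle u,u'\rangle$ of each non-zero $u\wedge u'\in\Lambda^2W^\perp$. As $\dim W^\perp\geq4$, it preserves every line of $W^\perp$, and so has an eigenvalue in $K$. Thus $M$ centralises no proper field extension of $K$. A candidate $X\supsetneq M$ must therefore be absolutely irreducible.

The space $W^\perp_\kb$ contains a totally singular subspace of dimension $n/2-1\geq3$, and $N_\kb$ contains $U_\Pi$ for each plane $\Pi$ in it. By Lemma \ref{root}(b), $n=8$ and $\cD X=\Spin_7$. If $w=1$, then $\dim M=\dim X$, which is absurd. If $w=2$, then $[F_W:K]=2$ and $M/Z$ is non-reductive of dimension $16$ and rank $2$. If $w=4$, then $M/Z$ is unipotent. Lemma \ref{spin} excludes these two cases.
\end{proof}

\subsection*{Appendix C. Non-singular vectors in case (O$'$)}

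\begin{AppLemma}\label{C}
The stabiliser $M$ of a vector $v$ as in Theorem \ref{main}\textup{(v)} is maximal.
\end{AppLemma}
\begin{proof}
Over $\kb$ we have $v=\sqrt{q(v)}\,r+e$, with $e$ non-zero and singular. The group $\SO(V)$ fixes $r$, so the scheme-theoretic stabilisers of $v$ and $e$ agree. The latter is the derived group of a maximal parabolic subgroup. It is smooth and connected, and equals its own derived group. Its image in $\Sp(\Vb)$ is the whole stabiliser of the image $\overline v$ of $v$.

So the only proper non-zero submodules of $\Vb$ are $K\overline v$ and $\overline v^\perp$, and the commutant has no idempotents other than $0$ and $1$. The plane $\langle v,r\rangle$ has no non-zero singular vector over $K$, so $M$ lies in no proper stable parabolic subgroup. A candidate $X\supsetneq M$ is therefore absolutely irreducible. Its image contains a transvection group, and so contains $\Sp(\Vb)$ by Lemma \ref{root}(a). Comparing dimensions gives $X=\Gt$, a contradiction.
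\end{proof}

\subsection*{Appendix D. Quadric fields}

Let $F$ be a quadric field. The involution $\sigma$ preserves $F$, and so fixes it pointwise. Each similitude $h\in F$ thus satisfies $h^2=\mu(h)$. Hence $F^2\subseteq K$, and $n=2^j$ with $j\geq3$.

Identify $V$ with $F$. Then $B(v,v')=\ell(vv')$, where $\ell=B(1,\cdot\,)$ and $\ell(1)=0$. Put $c(x)=q(x)+x^2q(1)$. This is a quadratic form with non-degenerate polar form $\ell(xy)$. We have
\begin{equation}\label{key}
q(xv)=x^2q(v)+c(x)v^2\qquad(x,v\in F).
\end{equation}
Indeed, for fixed $v$ the two sides are quadratic forms in $x$ with the same polar form, and they agree on the similitudes, which span $F$.

By \eqref{key}, the similitudes in $F$ are the non-zero zeros of $c$. This cone is $\Gamma$-stable, so some multiple $c_F$ of $c$ is defined over $k$. The centraliser $M$ of $F$ is the subvariety $c=0$ of $R_{F/K}(\Gm)$, which is smooth and irreducible. So $M/Z$ is commutative and unipotent, of dimension $n-2$.

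\begin{AppLemma}\label{D}
The group $M$ is maximal if and only if $c_F$ has Witt index $1$ over $k$.
\end{AppLemma}
\begin{proof}
Let $x\in F\setminus K$ be rational. We have $B(v,xv)=v^2\ell(x)$. Together with \eqref{key}, this shows that $K(x)$ is admissible if and only if $\ell(x)=c(x)=0$. This says that $\langle1,x\rangle$ is totally singular for $c$. Since $c(1)=0$, Witt's theorem shows that $F$ contains an admissible field if and only if the Witt index is at least $2$. In that case $M$ lies properly in the centraliser of this field, which is not commutative.

Suppose that the Witt index is $1$. The group $M$ is irreducible over $K$ with commutant $F$, and it centralises no admissible field. So a candidate $X\supsetneq M$ is absolutely irreducible.

Write $F\otimes\kb=\kb[y_1,\dots,y_j]/(y_1^2,\dots,y_j^2)$, with maximal ideal $\mathfrak m$. By \eqref{key}, $q$ vanishes on every product of two elements of $\mathfrak m$. Also $\mathfrak m^{2j-2}=0$, because $j\geq3$. So $\mathfrak m^{j-1}$ is totally singular for $q$, and for $c$, which agrees with $q$ on $\mathfrak m$.

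Take a non-zero $y$ in the $j$-dimensional space $\mathfrak m^{j-1}\cap\ker\ell$. Then $y\notin\mathfrak m^j$, since $B$ is non-degenerate. So $y$ has image $\Pi_y=\langle y\rangle+\mathfrak m^j$, which is a totally singular plane. For all $t\in\kb$ we have $c(1+ty)=0$ and $(1+ty)^2=1$. Hence the elements $1+ty$ are isometries lying in $M(\kb)$, and they form $U_{\Pi_y}$.

Two independent choices of $y$ give planes that meet in the line $\mathfrak m^j$. By Lemma \ref{root}(b), $n=8$ and $\cD X=\Spin_7$. This contradicts Lemma \ref{spin}(b).
\end{proof}

\begin{table}[ht]\centering
\caption{The subgroups $H$ of $G$ in families (iii)--(vi)}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
Family&Case&$\dim H$&Type of $H_\kb/\mathcal{R}_u(H_\kb)$\\ \hline
(iii)&(L)&$n^2/p-1$&$A_{n/p-1}$\\
(iii)&(S)&$n(n+p)/2p$&$C_{n/2p}$\\
(iii)&(O), $p$ odd&$n(n-p)/2p$&that of $\SO_{n/p}$\\
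(iii)&(O), $p=2$&$n^2/4$&$C_{n/4}$\\
(iv)&(O), $p=2$&$\binom{n-w}2+[F_W:K]-1$&$B_{n/2-w}$\\
(v)&(O$'$)&$\binom{n-1}2$&$B_{(n-3)/2}$\\
(vi)&(O), $p=2$&$n-2$&trivial
\end{tabular}

\smallskip
All are non-reductive, except (iv) with $w=\dim W=1$.
\end{table}

\end{document}
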